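# Diffusive ordering of an anti-ferromagnetic spin-1 condensate: a sharp bound on half-quantum vortex decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a quenched two-dimensional anti-ferromagnetic spin-1 condensate have been fitted by the growth law $L\sim[t/\ln t]^{1/2}$, with order set by the annihilation of half-quantum vortices (HQVs). We treat this process analytically, using the stochastic point-vortex equations and making no closure or scaling assumption. We prove that the HQV density is at most $C/t$, with no logarithm. The constant is independent of the initial state, the system size and the core size. We also prove that this rate is optimal. It follows that spin-nematic and superfluid order, measured up to a uniform twist, both extend over a distance at least of order $t^{1/2}$.

## I. Introduction

In its easy-plane (EP) phase, an anti-ferromagnetic spin-1 condensate carries two kinds of order: a nematic director in the plane and a superfluid phase. Both wind by $\pi$ around an HQV. These defects have been imaged and seen to annihilate in experiments [1].

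Symes and Blakie [2] simulated a quench into the EP phase with the spin-1 Gross-Pitaevskii equation (GPE). They found that both correlation lengths grow as $L\sim[t/\ln t]^{1/2}$ and that the HQV density follows $L^{-2}$. HQV relaxation has since been simulated in binary condensates [3]. In scalar gases, fits to $L\sim t^{1/z}$ range from $z\approx1.5$–$1.9$ [4] to $z\approx5$ for special initial states [5]. Such fits cover a finite time window and particular initial conditions.

Analytic treatments have relied on approximations. Yurke *et al.* [6] obtained a logarithm from a scale-dependent vortex mobility. For constant mobility, scaling arguments [7] and a self-consistent closure [8] give a density proportional to $1/t$. However, Ref. [8] notes that the neglected fluctuations can alter this in two dimensions, and simulations have given $t^{-0.85}$ [9]. Forrester *et al.* [10] solved a closed equation for the distribution of vortex pairs. Fluctuations do matter in related problems. Without long-range forces, two-species annihilation in the plane decays as $t^{-1/2}$, and one-species annihilation as $\ln t/t$ [11].

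Rigorous results with Coulomb forces are more limited. A $1/t$ bound is known for the mean-field equation of vortices of one sign [12]. For the noisy particle system with both signs, van Meurs *et al.* [13] established results on existence, collisions and a mean-field limit, without annihilation. We know of no earlier proof of a decay rate for the annihilating many-vortex system that is uniform in its size.

Here we prove the optimal such rate. Within the vortex model, it excludes a persistent logarithmic slowing and any exponent $z>2$, for every initial state. The vortex model is our starting point, and we do not derive it from the GPE.

Section II defines the model and the quantities used to analyse it. Section III states the results and derives them, first at early times and then in the coarsening regime, before turning to the order parameters. We conclude in Sec. IV. Two technical estimates are proved in the appendices.

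## II. Formalism

### A. Stochastic HQV dynamics

In the EP phase the $m=\pm1$ components have phases $\theta_{\pm1}$. Up to constants, the director angle $\phi$ and the superfluid phase $\theta$ are given by

$$2\phi=\theta_{-1}-\theta_1,\qquad 2\theta=\theta_{-1}+\theta_1. \tag{1}$$

An HQV is a winding $\sigma=\pm1$ in one component. HQVs in different components have no logarithmic interaction [14], and we neglect their short-range repulsion. We can therefore treat one component at a time. We call two of its vortices *like* or *unlike* according to their signs.

We use a periodic square of side $l$, so each component has equally many vortices of each sign. We set $\hbar/M=1$, where $M$ is the atomic mass, so time has units of area. The core radius is $a\le l/100$.

Let $K$ be the periodic, curl-free field of zero mean with $\nabla\cdot K=2\pi[\delta(x)-l^{-2}]$. Its components are harmonic away from the origin and its images. Let $\omega_s$ be the uniform probability density on the disc $|x|<s$. For $s\le l/4$ and $x$ in the cell centred on the origin,

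$$K_s(x)\equiv (K*\omega_s)(x)=\frac{x}{\max(|x|,s)^2}+h(x), \tag{2}$$

where $h$ is harmonic, $h(0)=0$ and $|\nabla h|\le C/l^2$. In particular, $|\nabla K_s|\le C/s^2$.

The vortices move according to

$$dx_j=b_j\,dt+\sqrt{2\eta}\,dW_j,\qquad b_j=(J+\alpha\sigma_j)\sum_{k\ne j}\sigma_kK_a(x_j-x_k). \tag{3}$$

Here $J$ is rotation by $90^\circ$, $\alpha>0$ is the mutual friction, $\eta>0$ is the diffusion constant, and the $W_j$ are independent planar Wiener processes. Apart from the smoothed core, this is the stochastic point-vortex equation obtained from reservoir theory for a scalar gas in Ref. [15].

Each unlike pair annihilates at rate $\lambda\omega_a(x_j-x_k)$, with $\lambda>0$. No pairs are created.

Throughout, $C$ and $c$ are positive constants that depend only on $\alpha$, $\eta$ and $\lambda$. They may change from line to line. A subscript indicates any further dependence.

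### B. Entropy and Fisher information

Let $f_p$ be the density of configurations with $p$ vortices of each sign, so that $N=2p$. It is symmetric in like vortices, and averages are $\langle F\rangle=\sum_p(p!)^{-2}\int f_pF$. It obeys

$$\partial_tf_p=\eta\nabla^2f_p-\nabla\cdot(bf_p)-\lambda\!\!\sum_{\text{unlike pairs}}\!\!\omega_a f_p+\lambda\iint\omega_a(x-y)f_{p+1}(\cdot,x;\cdot,y)\,dx\,dy. \tag{4}$$

We use the entropy relative to a Poisson gas with density $\rho$ of each sign, and the Fisher information:

$$H_\rho=\langle\ln f-N\ln\rho\rangle+2\rho l^2,\qquad I=\Big\langle\sum_k|\nabla_k\ln f|^2\Big\rangle. \tag{5}$$

Fournier *et al.* [16] used such quantities for vortices without friction or annihilation. Jensen's inequality gives $H_\rho\ge0$ and, more generally,

$$u\langle N\rangle\le H_\rho+2\rho l^2(e^u-1),\qquad u\ge0. \tag{6}$$

For a vector field $V$ that is Lipschitz in $x_k$, integration by parts gives

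$$\langle\nabla_k\cdot V\rangle=-\langle V\cdot\nabla_k\ln f\rangle. \tag{7}$$

For now we take the initial density to be bounded and supported on finitely many $p$. This restriction is removed at the end of Sec. III D. Equation (4) is then a finite, uniformly parabolic system with bounded coefficients and Lipschitz drift.

By standard parabolic theory, $f$ is bounded on finite time intervals. For $t>0$ it is $C^1$ in space, and $\partial_tf$ and $\nabla^2f$ are locally square integrable. It is also strictly positive for all $p$ up to the largest initial value. This justifies the differentiations below.

### C. Nearest-neighbour quantities

Let $j^*$ be the nearest like neighbour of vortex $j$, at distance $d_j$. Let $d_j'$ be the distance to the second-nearest like neighbour. A distance is infinite if the neighbour does not exist, and we ignore ties, which have probability zero. We write $[x]=\max(|x|,a)$.

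Fix a length $R$ with $a\le R\le l/100$. We call $j$ *active* if $a<d_j<R$, and define

$$s_j=\min(R,[d_j']),\qquad \mathcal P=\sum_{j\ \text{active}}d_j^{-2}, \tag{8}$$

$$\mathcal T=a^{-2}\,\#\{\text{ordered like pairs closer than }a\},\qquad \mathcal D=\mathcal T+\sum_js_j^{-2}. \tag{9}$$

Thus $s_j$ is a local vortex spacing, and $\mathcal D$ plays the role of the integrated squared density. The definitions give

$$\sum_{j:\,d_j<R}[d_j]^{-2}\le\mathcal P+\mathcal T,\qquad \sum_j[d_j]^{-2}\le\mathcal P+\mathcal D. \tag{10}$$

Two vortices with the same nearest neighbour subtend at least $60^\circ$ there. Hence any vortex equals $j^*$ for at most six $j$ with $d_j<R$.

## III. Results

### A. Growth law

Let $n_v(t)$ be the mean number of HQVs per unit area, counting both components. Our main result is that, **for every initial state,**

$$n_v(t)\le\frac{C}{t}\qquad\text{for all }t>a^2. \tag{11}$$

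For the converse, suppose each component starts with $p_0\ge20$ vortices of each sign, placed independently and uniformly. We show that then

$$n_v(t)\ge\tfrac12n_v(0)\qquad\text{for }t\le c/n_v(0). \tag{12}$$

These two estimates fix the exponent $z=2$, with no logarithm, in three senses.

1. **Slowest decay.** Choosing $p_0$ of order $l^2/t$ in Eq. (12) gives
$$\frac ct\le\sup_{\text{initial states}}n_v(t)\le\frac Ct,\qquad a^2<t\le cl^2. \tag{13}$$

2. **Half-life.** For the uncorrelated initial state with $n_v(0)\le a^{-2}$, the density halves in a time between $c/n_v(0)$ and $C/n_v(0)$.

3. **Ordering time.** The mean time to become vortex free, maximized over initial states, lies between $cl^2$ and $Cl^2$.

To obtain the last statement, note that by Eq. (11) any state is emptied within a time $Cl^2$ with probability at least $1/2$. The Markov property then gives the upper bound. Since the vortex number never increases, Eq. (12) with $p_0=20$ shows that vortices survive to time $cl^2$ with probability at least $1/2$.

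### B. Early-time dynamics: entropy balance

Let $\Gamma=\lambda\langle\sum_{\text{unlike pairs}}\omega_a\rangle$ be the mean annihilation rate. Let $f'$ denote the density evaluated with the pair in question removed. For non-increasing $\rho(t)$, Eq. (4) gives

$$\frac{dH_\rho}{dt}\le-\eta I-\langle\nabla\cdot b\rangle+\lambda\Big\langle\sum_{\text{unlike pairs}}\omega_a\ln\frac{\rho^2f'}{f}\Big\rangle-\frac{\dot\rho}{\rho}\langle N\rangle. \tag{14}$$

The long-range interaction enters only through its divergence. Since $\nabla\cdot(JK_a)=0$ and $\sum_{j\ne k}\sigma_j\sigma_k=-N$,

$$\langle\nabla\cdot b\rangle=2\alpha\langle\mathcal T\rangle-\frac{4\pi\alpha}{\lambda}\Gamma+\mu\langle N\rangle,\qquad\mu\equiv\frac{2\pi\alpha}{l^2}. \tag{15}$$

In the annihilation term we use $\ln w\le e^\Lambda w-\Lambda$, with $\Lambda=1+4\pi\alpha/\lambda$. Integrating over the positions of the removed pair gives $\langle\sum\omega_af'/f\rangle\le l^2$. The annihilation term is therefore at most $C\rho^2l^2-\Lambda\Gamma$, and

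$$\frac{dH_\rho}{dt}\le-\eta I-2\alpha\langle\mathcal T\rangle-\Gamma-\Big(\mu+\frac{\dot\rho}{\rho}\Big)\langle N\rangle+C\rho^2l^2. \tag{16}$$

For the uncorrelated initial state, take the constant value $\rho=p_0/l^2$. Stirling's bound gives

$$H_\rho(0)=2(\ln p_0!-p_0\ln p_0+p_0)\le2+\ln p_0\le p_0/4.$$

Integrating Eq. (16) and using $H_\rho\ge0$, we find $\int_0^t\Gamma\,dt'\le p_0/4+Cp_0^2t/l^2$. This is at most $p_0/2$ for $t\le cl^2/p_0$, which proves Eq. (12).

### C. Repulsion of like vortices

The dissipation $\eta I+2\alpha\langle\mathcal T\rangle$ in Eq. (16) is the energy of a Bose gas of soft discs with wave function $\sqrt f$. In two dimensions the ground-state energy of such a gas is reduced by a factor $1/|\ln(n_va^2)|$ [17]. This suggests that entropy alone would give only $n_v\lesssim\ln t/t$.

To remove the logarithm we use the repulsion of like vortices at all separations between $a$ and $R$. We do so through the quantity

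$$U=\sum_j\max\Big(0,\ \ln\frac{R}{[d_j]}\Big). \tag{17}$$

We first show that $\mathcal P$ controls $\mathcal D$ with an arbitrarily small coefficient. For $0<\kappa\le1$,

$$\langle\mathcal D\rangle\le\kappa\langle\mathcal P\rangle+4\langle\mathcal T\rangle+\frac I\kappa+\frac{\langle N\rangle}{R^2}. \tag{18}$$

For an ordered like pair $(j,k)$, let $s$ be the distance from $j$ to its nearest like neighbour other than $k$. This distance does not depend on $x_k$. With $x=x_k-x_j$, set

$$V=x\,([x]^{-2}-s^{-2})\quad\text{if } a<s<R\text{ and }|x|<s,$$

and $V=0$ otherwise. This field is Lipschitz in $x_k$. It is non-zero only when $k=j^*$, in which case $s=s_j$. On its support,

$$|V|\le[d_j]^{-1},\qquad\nabla_k\cdot V=2a^{-2}\mathbf 1_{d_j<a}-2s_j^{-2}.$$

Summing Eq. (7) over pairs and applying Young's inequality gives

$$2\Big\langle\sum_{j:\,a<d_j'<R}s_j^{-2}\Big\rangle\le2\langle\mathcal T\rangle+\kappa\langle\mathcal P+\mathcal T\rangle+\frac{6I}{4\kappa}.$$

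Vortices with $d_j'\le a$ contribute at most $\mathcal T$ to $\sum_js_j^{-2}$, and those with $d_j'\ge R$ contribute at most $N/R^2$. This proves Eq. (18).

We now set $R=\max(a,\sqrt t)$, for $0<t\le t_1\equiv(l/100)^2$, and follow $U$ in time. Annihilation cannot increase $U$, because it removes non-negative terms and cannot decrease any remaining $d_j$. Hence

$$\frac{d\langle U\rangle}{dt}\le\frac{\langle N\rangle}{2t}+\langle b\cdot\nabla U\rangle-\eta\langle\nabla U\cdot\nabla\ln f\rangle. \tag{19}$$

Each position enters at most seven active terms of $U$, so $|\nabla U|^2\le14\mathcal P$. The last term in Eq. (19) is thus at most $\frac\alpha2\langle\mathcal P\rangle+CI$.

The drift term is

$$b\cdot\nabla U=-\sum_{j\ \text{active}}\frac{(x_j-x_{j^*})\cdot(b_j-b_{j^*})}{d_j^2}.$$

By Eq. (2), the mutual interaction of $j$ and $j^*$ contributes at most $-2\alpha d_j^{-2}+Cl^{-2}$. Because $\sigma_j=\sigma_{j^*}$, the other vortices enter only through the difference of their fields at the two positions. Writing $\Delta_jg=\{g(x_j)-g(x_{j^*})\}/d_j$, we obtain

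$$b\cdot\nabla U\le-2\alpha\mathcal P+C\mathcal D+\sqrt{1+\alpha^2}\,\mathcal E, \tag{20}$$

where

$$\mathcal E=\sum_{j\ \text{active}}\Big|\sum_{k\ne j,j^*}\sigma_k\,\Delta_jK_a(\cdot-x_k)\Big|$$

is the total strain on the active pairs. In Appendix B we prove that, for every $\kappa>0$,

$$\langle\mathcal E\rangle\le\kappa\langle\mathcal P\rangle+C_\kappa(\langle\mathcal D\rangle+I). \tag{21}$$

Taking $\kappa$ small in Eq. (21) gives

$$\frac{d\langle U\rangle}{dt}\le-\alpha\langle\mathcal P\rangle+C(\langle\mathcal D\rangle+I)+\frac{\langle N\rangle}{2t}.$$

With this $C$ fixed, we apply Eq. (18) with a sufficiently small $\kappa$ and use $R^2\ge t$. The result is

$$\frac{d\langle U\rangle}{dt}\le-\frac\alpha2\langle\mathcal P\rangle+C\Big(I+\langle\mathcal T\rangle+\frac{\langle N\rangle}{t}\Big). \tag{22}$$

### D. Late-time coarsening dynamics

The terms $I$ and $\langle\mathcal T\rangle$ in Eq. (22) are the ones dissipated in Eq. (16). We therefore take $\rho=1/t$ and define

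$$\Phi=H_{1/t}+\epsilon\langle U\rangle,$$

with a constant $\epsilon>0$ small enough that half of each dissipation term remains. Using Eq. (18) again, now with $\kappa=1$, we find

$$\frac{d\Phi}{dt}\le-c\,(I+\langle\mathcal P\rangle+\langle\mathcal D\rangle)+\frac{C\langle N\rangle}{t}+\frac{Cl^2}{t^2}. \tag{23}$$

It remains to bound $\Phi$ by this dissipation. Tile the box with squares $B$ of side $w$, where $\beta\sqrt t/2\le w\le\beta\sqrt t$ and the constant $\beta\le1$ is chosen below. Let $N_B$ be the number of vortices in $B$.

By the chain rule, $H_{1/t}$ is the sum of two parts. One is the relative entropy of the occupation numbers of each sign in the squares. The other is the mean relative entropy of the positions, given those numbers.

For the first part, a Poisson variable of mean $\bar n=w^2/t$ has

$$-\ln\Pr(n)=\bar n+\ln n!-n\ln\bar n\le C_\beta(1+n^{3/2}).$$

The Shannon entropy of the occupation numbers enters with a negative sign and can be dropped.

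For the second part, the conditioned Poisson gas is uniform on a product of squares. A probability density $g$ relative to the uniform measure on a cube of side $w$ obeys the logarithmic Sobolev inequality $\int g\ln g\le Cw^2\int|\nabla g|^2/g$, with $C$ independent of dimension [18]. Combining the two parts,

$$H_{1/t}\le C\beta^2tI+C_\beta\Big\langle\sum_B(1+N_B^{3/2})\Big\rangle. \tag{24}$$

Next, $U=0$ for $t\le a^2$, and otherwise $R^2=t$. The inequality $\ln u\le\ln(1/\beta)+\beta^2u^2$ and Eq. (10) give

$$U\le\beta^2t\,(\mathcal P+\mathcal T)+N\ln(1/\beta). \tag{25}$$

Finally, Appendix A shows that

$$\sum_BN_B^2\le CR^2\mathcal D. \tag{26}$$

We fix $\beta$ so that the terms proportional to $\beta^2$ in $5\Phi/t$ are absorbed by half of the dissipation in Eq. (23). Then

$$\frac{d\Phi}{dt}+\frac{5\Phi}{t}\le\Big\langle\sum_B\Big(\frac{C(1+N_B^{3/2})}{t}-\frac{cN_B^2}{R^2}\Big)\Big\rangle+\frac{Cl^2}{t^2}\le\frac{Cl^2R^6}{t^5}. \tag{27}$$

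In the last step, each summand is at most $CR^6/t^4$ whatever the value of $N_B$, and there are at most $Cl^2/t$ squares.

Equation (27) says that $d(t^5\Phi)/dt\le Cl^2R^6$. Since $f$ is bounded, $t^5\Phi\to0$ as $t\to0$, so the initial state drops out on integration. Thus $\Phi\le Cl^2/t$ for $a^2\le t\le t_1$. Equation (6) with $u=1$ now gives $\langle N\rangle\le Cl^2/t$ in this range.

For $t>t_1$, take $\rho=t_1^{-1}e^{-\mu(t-t_1)}$. Equation (16) reduces to $dH_\rho/dt\le C\rho^2l^2$, so $H_\rho\le C$ at all later times. Equation (6) with $u=1+\mu(t-t_1)$ gives $u\langle N\rangle\le C$. Since $u\ge ct/l^2$, we again have $\langle N\rangle\le Cl^2/t$.

Now consider an arbitrary initial state with finitely many vortices. By Girsanov's theorem, its law has a density after any time $\tau>0$. That density is a countable mixture of bounded densities, each with a single value of $p$. Our bound is linear in the law, so $\langle N\rangle\le Cl^2/(t-\tau)$ whenever $t-\tau\ge a^2$. Letting $\tau\to0$ and adding the two components proves Eq. (11).

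### E. Spin-nematic and superfluid order

The vortices determine each phase through $\nabla\theta_m=J\sum_k\sigma_kK(x-x_k)$, up to a uniform gradient. Their density does not control a uniform twist: two distant rows of opposite vortices twist the whole region between them. We therefore measure order with a correlation function that is insensitive to such a twist,

$$F_\phi(r,t)=\int\frac{d^2x}{l^2}\,\big\langle\cos\big(2\{\phi(x+r)-2\phi(x)+\phi(x-r)\}\big)\big\rangle, \tag{28}$$

and define $F_\theta$ in the same way. We show that for every initial state, with $|r|\le l/4$ and $t>a^2$,

$$F_\phi(r,t),\ F_\theta(r,t)\ \ge\ 1-C|r|^2n_v(t)\ \ge\ 1-\frac{C|r|^2}{t}. \tag{29}$$

Let $X_m$ be the second difference of $\theta_m$. We discard the points within $2|r|$ of a vortex, which cover an area of at most $4\pi|r|^2N$. At the other points,

$$X_m(x)=\int_{-1}^1(1-|u|)\,(r\cdot\nabla)^2\theta_m(x+ur)\,du,$$

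and $K$ can be replaced by $K_{|r|}$ along the whole segment. Hence $X_m=(r\cdot\nabla)(r\cdot JK)*g$, where

$$g(x)=\sum_k\sigma_k\int_{-1}^1(1-|u|)\,\omega_{|r|}(x+ur-x_k)\,du,\qquad\|g\|_1\le N.$$

The operator acting on $g$ is $2\pi|r|^2$ times a second-order periodic Riesz transform. Such a transform $T$ obeys the Calderón-Zygmund weak-type inequality: the set $\{|Tg|>u\}$ has area at most $C\|g\|_1/u$ [19]. Since $1-\cos X\le\int_0^2u\,\mathbf 1_{|X|>u}\,du$, it follows that

$$\int(1-\cos X_m)\,d^2x\le C|r|^2N.$$

By Eq. (1), the angles in $F_\phi$ and $F_\theta$ are $X_{-1}\mp X_1$. The inequality $1-\cos(X\pm Y)\le2(1-\cos X)+2(1-\cos Y)$ then gives Eq. (29).

Both correlation functions therefore stay above $1/4$ out to a distance $c\min(t^{1/2},l)$.

## IV. Conclusion

We have proved that a gas of HQVs with friction, noise and annihilation has density at most $C/t$ from any initial state, and that no better uniform rate is possible. The same diffusive lower bound on the ordering length holds for both the nematic and the superfluid order. Because the proof treats one component at a time, it also applies to vortices in a scalar condensate.

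The differential inequalities used for Eq. (11) hold at each instant. The bound therefore remains true if $\alpha$, $\eta$ and $\lambda$ vary in time between fixed positive limits. If the logarithm fitted in Ref. [2] persists indefinitely in the GPE, it cannot come from correlations between the vortices of this model. It requires a further ingredient, such as a mobility that decreases with scale [6].

The model omits pair creation, explicit spin waves and the short-range repulsion between components. Our constants are not optimized, so a logarithm may still fit a finite time window. We have not shown that any single initial state follows $1/t$ at all late times, nor that the two-point functions of Ref. [2] collapse under rescaling.

## Appendix A: Packing estimates

Write $r_{jk}=|x_j-x_k|$ and $m_{jk}=\min(s_j,s_k)$. We write $j\sim k$ if $r_{jk}\le2(s_j+s_k)$. The two vortices may have either sign, and $j=k$ is included. We show that

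$$\sum_{j\sim k}\frac1{m_{jk}(m_{jk}+r_{jk})}\le C\mathcal D. \tag{A1}$$

A set of diameter less than $u$ contains at most two vortices of each sign with $d'\ge u$. A disc of radius $10u$ therefore contains at most $C$ such vortices.

By symmetry we may take $s_j\le s_k$. Suppose first that $s_k>a$, so that $d_k'\ge s_k$. Fix $j$ and an integer $n\ge0$, and consider those $k$ with

$$2^ns_j\le s_j+r_{jk}<2^{n+1}s_j.$$

Since $s_j+r_{jk}\le5s_k$, they have $d_k'\ge2^ns_j/5$, so there are at most $C$ of them. Each contributes at most $2^{-n}s_j^{-2}$. Summing over $n$ and $j$ gives at most $C\sum_js_j^{-2}$.

The remaining pairs have $s_j=s_k=a$ and $r_{jk}\le4a$, and each contributes at most $a^{-2}$. Tile the box with squares of side between $a/3$ and $a/2$. Let $n_{B\pm}$ count the vortices of each sign in $B$ that have $s=a$. The number of remaining pairs is at most

$$C\sum_{B,\pm}n_{B\pm}^2=C\sum_{B,\pm}\{n_{B\pm}(n_{B\pm}-1)+n_{B\pm}\}\le Ca^2\mathcal D.$$

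This proves Eq. (A1).

For $j\sim k$ we have $m_{jk}+r_{jk}\le5\max(s_j,s_k)$, so also

$$\sum_{j\sim k}\max(s_j,s_k)^{-2}\le C\mathcal D. \tag{A2}$$

Define the smeared density $\varrho(x)=\sum_j\omega_{2s_j}(x-x_j)$. Two of its terms overlap only if $j\sim k$, and their overlap integral is at most $\max(s_j,s_k)^{-2}$. Hence

$$\|\varrho\|_2^2\le C\mathcal D. \tag{A3}$$

For a square $B$ of side $w\le R$, the terms of $\varrho$ with $x_j\in B$ have total mass $N_B$ and are supported in an area of at most $25R^2$. Applying the Cauchy-Schwarz inequality to each square and summing gives $\sum_BN_B^2\le25R^2\|\varrho\|_2^2$. This proves Eq. (26).

## Appendix B: Strain on a like pair

Here we prove Eq. (21). For active $j$ we have $d_j\le s_j\le d_j'$, and hence $j^*\sim j$. We split the sum over $k$ in $\mathcal E$ into distant vortices, $k\not\sim j$, and nearby ones, $k\sim j$.

### 1. Distant vortices

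We smear each vortex over a disc set by its neighbour distances, a device familiar from the study of Coulomb flows [20]. Let

$$E=\sum_k\sigma_kK_{s_k}(\cdot-x_k).$$

This field is periodic and curl free, so $\|\nabla E\|_2=\|\nabla\cdot E\|_2\le8\pi\|\varrho\|_2$.

If $k\not\sim j$, both $x_j$ and $x_{j^*}$ are farther than $s_j+s_k$ from $x_k$. By the mean-value property, $K_a$ can then be replaced exactly by $K_{s_k}*\omega_{s_j}$. Therefore

$$\sum_{k\not\sim j}\sigma_k\Delta_jK_a(\cdot-x_k)=\Delta_j(E*\omega_{s_j})-\sum_{k\sim j}\sigma_k\Delta_j(K_{s_k}*\omega_{s_j})(\cdot-x_k). \tag{B1}$$

Since $d_j\le s_j$, the first term on the right has magnitude at most $4(|\nabla E|*\omega_{2s_j})(x_j)$. By Eq. (A3), its sum over $j$ is at most $4\|\nabla E\|_2\|\varrho\|_2\le C\mathcal D$.

Each term of the last sum has magnitude at most $C\max(s_j,s_k)^{-2}$, so Eq. (A2) applies. The distant vortices thus contribute at most $C\mathcal D$ to $\mathcal E$.

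### 2. Nearby vortices

For planar vectors $x$ and $y$,

$$\frac{|x-y|^2}{[x]^2[y]^2}-\Big|\frac x{[x]^2}-\frac y{[y]^2}\Big|^2=\Big(\frac1{[y]^2}-\frac1{[x]^2}\Big)\Big(\frac{|x|^2}{[x]^2}-\frac{|y|^2}{[y]^2}\Big)\ge0.$$

All the distances involved here are at most $5R\le l/20$, so Eq. (2) gives

$$|\Delta_jK_a(\cdot-x_k)|\le Ce_{jk},\qquad e_{jk}\equiv\frac1{[r_{jk}][r_{j^*k}]}. \tag{B2}$$

We must sum $e_{jk}$ over active $j$ and over $k\sim j$ with $k\ne j,j^*$. Let $i\in\{j,j^*\}$ be the member of the pair closer to $k$, and put $r=[r_{ik}]$. The other factor in the denominator of $e_{jk}$ is at least $\max(r,r_{jk},d_j/2)$.

If $r\ge s_k/4$, then $e_{jk}\le20/\{m_{jk}(m_{jk}+r_{jk})\}$. By Eq. (A1), these terms sum to at most $C\mathcal D$.

For the other terms $a\le r<s_k/4$, and so $d_k'\ge s_k>4r_{ik}$. We use the following fact:

$$\text{for any point }x,\text{ at most two vortices of each sign have }|x-x_k|<d_k'/2. \tag{B3}$$

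Indeed, given three such vortices, the one farthest from $x$ would have two like neighbours closer than its own $d'$. It follows that at most eight values of $k$ remain for each $j$. They fall into three cases.

**(a) The vortex $k$ is like $j$.** Then $r_{jk}\ge d_j'\ge s_j$ and $r\ge[d_i]$, so $e_{jk}\le1/(s_j[d_i])$.

**(b) The vortex $k$ is unlike $j$, and $r\ge s_i/4$.** Then $e_{jk}\le8/(d_js_i)$.

Each $i$ arises from at most seven values of $j$. Young's inequality and Eq. (10) therefore bound the total from cases (a) and (b) by $\kappa\mathcal P+C_\kappa\mathcal D$.

**(c) The vortex $k$ is unlike $j$, and $r<m_{ik}/4$.** Then $e_{jk}\le2/(d_jr)$, and we estimate its average using Eq. (7).

For any unlike pair $(i,k)$, set $x=x_k-x_i$ and $\ell=\min(d_i',d_k',R)$. The length $\ell$ is 1-Lipschitz in $x_k$, and $[\ell]=m_{ik}$. Let $\zeta$ equal $1$ on $[0,\frac14]$, vanish beyond $\frac12$, and be linear in between. Define

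$$V=\zeta(|x|/\ell)\,\frac{x}{[x]},\qquad\chi_{ik}=\mathbf 1_{|x|<\ell/2}.$$

For almost every choice of the other positions, $V$ is Lipschitz in $x_k$, and $|V|\le\chi_{ik}$.

We have $\nabla\cdot(x/[x])\ge1/[x]$. On the support of $V$ we also have $|\nabla_k\zeta|\le6/\ell$ and $|x|/[x]\le\min\{1,\ell/(2a)\}$. Hence

$$\nabla_k\cdot V\ge\frac{\zeta}{[x]}-\frac{6\chi_{ik}}{m_{ik}}.$$

In case (c), $\ell=m_{ik}$ and $\zeta=1$. Because $k$ is unlike $j$, the quantities $d_j$ and $j^*$ do not depend on $x_k$. Equation (7) then gives

$$\Big\langle\sum_{\text{case (c)}}e_{jk}\Big\rangle\le2\Big\langle\sum_{j\ \text{active}}\ \sum_{i\in\{j,j^*\}}\ \sum_{k\ \text{unlike}}\frac{\chi_{ik}}{d_j}\Big(\frac6{m_{ik}}+|\nabla_k\ln f|\Big)\Big\rangle. \tag{B4}$$

By (B3), $\chi_{ik}=1$ for at most two $k$ given $i$, and for at most two $i$ given $k$. Each vortex therefore appears in a bounded number of terms of Eq. (B4). Young's inequality, with $m_{ik}^{-2}\le s_i^{-2}+s_k^{-2}$, bounds the right-hand side by $\kappa\langle\mathcal P\rangle+C_\kappa(\langle\mathcal D\rangle+I)$.

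Adding the distant and nearby contributions and rescaling $\kappa$ proves Eq. (21).
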